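# Junctions of Monopoles and Spin(7)-Instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaiotto, Moore and Witten predicted solutions of the complex gradient flow equation in which several solitons meet along the normal rays of a convex polygon of critical values. We construct such junctions for the Seiberg–Witten equations on $\mathbb C\times\Sigma$, with $\Sigma$ of genus at least two, and for the Spin(7)-instanton equation on $\mathbb C\times X$, with $X$ the intersection of a quadric and a quartic in $\mathbb P^5$. We work close to a degenerate value of the parameters. There we prove that the solutions which stay near a given $N$-gon form an $(N-1)$-simplex, on which translations act linearly. In particular, each triangle carries exactly one junction up to translation.

# Part 1. Introduction

## 1. Introduction

### 1.1. Motivations from the Web-Based Formalism

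Several equations of gauge theory are the complex gradient flow of a holomorphic function $W$ on an infinite-dimensional Kähler manifold. Donaldson and Thomas [DT] recognized the Spin(7)-instanton equation on $\mathbb C\times X$, for a Calabi–Yau threefold $X$, as the flow of the holomorphic Chern–Simons functional. Wang [W1] showed that the Seiberg–Witten equations on $\mathbb C\times\Sigma$ are the flow of the Dirac superpotential. In both cases one hopes to attach a Fukaya–Seidel category to $W$ [Hay, GMW, W2]. For $\Sigma$, this category should be the algebra underlying a bordered monopole Floer theory.

In the proposal of Gaiotto–Moore–Witten [GMW], the category is assembled from two kinds of solutions on the plane. A *soliton* depends on one real variable and joins two vacua. A *junction* consists of $N\ge3$ solitons leaving a compact region along the normal rays of a convex polygon of critical values. The numbers of rigid junctions are the structure constants of the theory.

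The energy of a junction grows linearly, so junctions lie beyond the finite energy solutions, which [W1] proved to be trivial. That paper left the realization of the web-based formalism for the Seiberg–Witten equations as an open problem. To our knowledge, no junction was known for a surface of genus at least two, or for a threefold with holonomy $SU(3)$. We construct junctions in both settings and classify them near a given polygon.

### 1.2. Summary of Results

Let $w$ be a holomorphic function on a Riemann surface. An *$N$-gon for $w$* is a compact set $\Delta$ which $w$ maps homeomorphically onto a convex polygon with $N\geq 2$ vertices (a segment if $N=2$). We require that the critical points of $w$ in $\Delta$ be nondegenerate and be exactly the preimages of the vertices.

Let $\vartheta$ be a holomorphic 1-form with simple zeros on a closed surface of genus at least two. An *$N$-gon for $\vartheta$* is one for a primitive of $\vartheta$ on the universal cover. It is an immersed convex polygon whose sides are saddle connections. Triangles always exist, because the flat metric $|\vartheta|^2$ has a triangulation with vertices at the zeros [MS].

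Put
$$\mathbb T_N=\big([-\infty,\infty)^N\setminus\{(-\infty,\dots,-\infty)\}\big)/\mathbb R,$$
where $\mathbb R$ acts by adding the same constant to all entries. This is an $(N-1)$-simplex, with barycentric coordinates proportional to $e^{c_i}$.

**Definition 1.1.** Let $\mathfrak a_1,\dots,\mathfrak a_N$ be vacua whose critical values $W_i$ are the vertices of a convex polygon. Let $\mathcal M$ be a set of gauge equivalence classes of solutions over $\mathbb C$, with the $C^\infty_{loc}$ topology. We call $\mathcal M$ a *polygonal family with $N$ vertices* if, for some such vacua, there is a homeomorphism $\mathbb T_N\to\mathcal M$, $c\mapsto\gamma_c$, with the following properties.

- **(P1)** Translation by $z_0\in\mathbb C$ acts by $c_i\mapsto c_i+2\operatorname{Re}(W_iz_0)$.
- **(P2)** Let $\Gamma_c$ be the corner locus of $\max_i\big(2\operatorname{Re}(W_iz)+c_i\big)$. Where the $i$-th term is largest, $\gamma_c$ approaches $\mathfrak a_i$ exponentially in the distance to $\Gamma_c$.
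- **(P3)** If exactly two entries of $c$ are finite, then $\gamma_c$ is a soliton.

The word *near* in the next two theorems is explained in Definition 2.2. It involves no energy bound and no asymptotic condition. For the Seiberg–Witten equations we follow the conventions of [W1].

**Theorem 1.2.** *Let $\Sigma$ be a closed oriented Riemannian surface of genus $g\ge2$, and let $\nu\in\Omega^2(\Sigma,i\mathbb R)$. Consider the Seiberg–Witten equations on $\mathbb C\times\Sigma$ with $c_1(\mathfrak s)[\Sigma]=2(d-g+1)$, perturbed by $\nu+ds\wedge\lambda_\delta$, where $\lambda_\delta$ is an imaginary harmonic 1-form.*

1. *Let $d=1$, $i\int_\Sigma\nu>2\pi(2-g)$ and $\lambda_\delta=\delta\lambda$, where $\lambda^{1,0}$ has simple zeros. Let $\Delta$ be any $N$-gon for $\lambda^{1,0}$. For all small $\delta>0$, the solutions near $\Delta$ form a polygonal family with $N$ vertices.*
2. *Let $\nu$ be arbitrary and $\lambda_\delta=\lambda_0-\delta^N\lambda_1$. Suppose that $\lambda_0^{1,0}$ has a zero $o$ of order $N\ge3$, that its other zeros are simple, and that $\lambda_1(o)\ne0$. If $1\le d\le2g-1-N$, then for all small $\delta>0$ the equations have a polygonal family with $N$ vertices. It consists of all solutions near the $N$-gon of Section 7.3.*

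For every $g\ge3$ there are pairs $(\Sigma,\lambda_0)$ as in (2) with $N=3$. So (2) includes the case $d=g-1$, $\nu=0$, which arises when $\Sigma$ separates a 3-manifold.

For the second theorem, take quadrics $\mathsf q,\mathsf q'$ and a quartic $\mathsf f$ on $\mathbb P^5$. Assume that $\{\mathsf q'=0\}$, $Z=\{\mathsf q=\mathsf q'=0\}$ and $Z\cap\{\mathsf f=0\}$ are smooth complete intersections. For small $\delta>0$,
$$X_\delta=\{\mathsf q'=0,\ \mathsf q^2=\delta^2\mathsf f\}\subset\mathbb P^5$$
is a Calabi–Yau threefold with holonomy $SU(3)$. The two spinor bundles of the quadric $\{\mathsf q'=0\}$ restrict to stable bundles on $X_\delta$. This pair of bundles is a basic example in [DT].

**Theorem 1.3.** *The genus two curve $C$ of the pencil $\langle\mathsf q,\mathsf q'\rangle$ carries a holomorphic 1-form $\vartheta$ with two simple zeros and the following property. For every $N$-gon $\Delta$ for $\vartheta$ and all small $\delta>0$, the $SO(3)$ Spin(7)-instantons on $\mathbb C\times X_\delta$ near $\Delta$ form a polygonal family with $N$ vertices. Each of its vacua is the Hermitian Yang–Mills connection on one of the two spinor bundles.*

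The structure predicted in [GMW, KKS] can be read off from Definition 1.1.

**Corollary 1.4.** *In Theorems 1.2 and 1.3, let $N\ge3$. If all $c_i$ are finite, then $\gamma_c$ is a junction: along the ray of $\Gamma_c$ normal to the side $[W_i,W_{i+1}]$, it converges to a soliton joining $\mathfrak a_i$ and $\mathfrak a_{i+1}$. These junctions form a copy of $\mathbb R^{N-1}$, and a copy of $\mathbb R^{N-3}$ modulo translations. For $N=3$ there is exactly one up to translation. For $N=4$, the two ends of the reduced moduli space are the pairs of triangular junctions given by the two triangulations.*

*Proof.* Under translation along the ray, (P1) makes $c$ converge in $\mathbb T_N$ to a point whose only finite entries are $c_i$ and $c_{i+1}$. Now use continuity and (P3). Constants and translations span the affine functions on the set of vertices, which gives the dimensions. For $N=4$ we may take $c=(T,0,T,0)$. As $T\to\pm\infty$, center the solution at either vertex of $\Gamma_c$. Then exactly one entry tends to $-\infty$ relative to the other three. ∎

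### 1.3. Gauged Landau–Ginzburg Models

Both theorems follow from Theorem 2.3. It concerns gauged Landau–Ginzburg models in which one complex field $x$ has a small mass $m$, while all other fields are heavy.

| | the light field $x$ | its superpotential, up to a factor | $m$ |
|---|---|---|---|
| Theorem 1.2(1) | the position of a vortex | $\int\lambda^{1,0}$ | $\delta$ |
| Theorem 1.2(2) | a zero of the spinor near $o$ | $x^{N+1}/(N+1)-x$ | $\delta^{N-1}$ |
| Theorem 1.3 | a point on a curve of stable bundles | $\int\vartheta$ | $\delta$ |

Eliminating the heavy fields leaves a nonlocal perturbation of an equation for $x$ alone. The implicit function theorem does not apply to it directly. Each soliton carries a massless translation mode, so the linearization is not invertible on bounded functions. Moreover, the error does not decay along $\Gamma_c$, and the bounded edges of $\Gamma_c$ can be arbitrarily long.

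Our remedy starts from an observation in [W1, §5]: along any solution, $W=\partial K$ for a real function $K$. The linearized equation for $K$ has a barrier which is uniform in $c$. This gives a parametrix with a single scalar obstruction. The conservation law that defines $K$ then forces the obstruction to vanish. The parameters $c_i$ are the intercepts of the affine asymptotes of $K$.

Junctions of finitely many fields were introduced in [GT, CHT], and an explicit one was found in [OINS]. Khan and Moore use them for categorical wall-crossing [KM1], and invoke a conjectural Riemann mapping theorem for a single field [KM2]. Section 3 proves the form of that statement which we need as a toy model. Tropical descriptions of vortices on $\mathbb R^2\times T^2$ appear in [FNOSY]. Special Lagrangians over convex polygons have a parallel classification by the vertex values of a potential [EL, BEL]. The lifting of a curve of vacua by a holomorphic 1-form is described in [KKLM]. Our elimination of heavy fields is an adiabatic limit in the tradition of [DS].

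### 1.4. Future Directions

Our results are perturbative and local. The bound on $\delta$ depends on $\Delta$, although it is uniform in $c$, and we do not classify solutions which leave a neighborhood of $\Delta$. A construction of the Fukaya–Seidel category would have to control those solutions as well, and we do not attempt it.

### 1.5. Organization

Part 2 states and proves the general theorem. Sections 3 and 4 treat one field and its linearization, Section 5 eliminates the heavy fields, and Section 6 completes the proof. Part 3 verifies the hypotheses for the two gauge theories.

# Part 2. Gauged Landau–Ginzburg Models

## 2. Definitions and the General Theorem

Write $z=t+is$ and $\bar\partial=\frac12(\partial_t+i\partial_s)$. Let $Y$ be a closed manifold. A *gauged Landau–Ginzburg model over $Y$* consists of:

- an affine space $M$ modelled on the sections of a Hermitian vector bundle over $Y$;
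- a gauge group acting on $M$ by affine unitary maps, whose Lie algebra $\mathfrak g$ is the space of sections of a bundle over $Y$;
- a moment map $\mu:M\to\mathfrak g$ and a holomorphic function $W:M\to\mathbb C$.

We only use the identity component of the gauge group, and $W$ is invariant under it. Let $\langle\cdot,\cdot\rangle$ be the Hermitian $L^2$ product, linear in the first variable. Let $\rho_P$ be the infinitesimal action at $P\in M$, extended complex-linearly to $\mathfrak g_{\mathbb C}$. Our conventions are
$$dW_P(v)=\langle v,G(P)\rangle,\qquad d\mu_P(v)=-\operatorname{Im}\rho_P^*v .$$

We assume that $G$ and $\mu$ are each the sum of an affine first order operator and a pointwise quadratic map. We assume that $\rho_P$ is a fixed first order operator plus a pointwise term linear in $P$. Finally, we assume that the *extended Hessian*
$$\mathcal D_P(v,\psi)=\big(dG_P(v)-\tfrac12\rho_P\bar\psi,\ -\tfrac12\overline{\rho_P^*v}\big),\qquad \psi\in\mathfrak g_{\mathbb C},$$
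is elliptic. It is antilinear, and $\langle\Xi',\mathcal D_P\Xi\rangle$ is a symmetric complex bilinear form.

A *vacuum* is a point with $G=\mu=0$. At a vacuum where $\rho_P$ is injective,
$$\ker\mathcal D_P=\ker dG_P\cap\ker\rho_P^*\cong H^1_P:=\ker dG_P/\rho_P\mathfrak g_{\mathbb C}.$$

For $P:\mathbb C\to M$ and a connection $a=a_tdt+a_sds$, put $\psi=a_t-ia_s$. The *gauged Witten equations* are
$$\bar\partial P+\tfrac12\rho_P\bar\psi=G(P),\qquad F_a:=\partial_ta_s-\partial_sa_t+[a_t,a_s]=\mu(P).\tag{2.1}$$
These are the equations of [W1], with the superpotential there multiplied by $i/2$. They imply $\bar\partial(W\circ P)=\|G(P)\|^2$. Since this is real, $W\circ P=\partial K$ for a real function $K$, unique up to a constant.

Now let all the data depend smoothly on $\delta\in[0,\delta_0]$. Fix an integer $p\geq1$ and put $m=\delta^p$.

**Assumption 2.1.** There are a disc $\Omega\subset\mathbb C$ and smooth maps $\kappa_\delta=\kappa_0+O(\delta):\Omega\to M$ such that:

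- **(A1)** $G(\kappa_\delta)=O(m)$ and $\mu(\kappa_\delta)=O(m)$.
- **(A2)** At $\delta=0$, the operator $\rho_{\kappa_0(x)}$ is injective and $d\kappa_0:\mathbb C\to H^1_{\kappa_0(x)}$ is a complex-linear isomorphism, for every $x$.
- **(A3)** $W(\kappa_\delta(x))=\mathrm{const}(\delta)+m\,w(x)+O(m\delta)$, with $w$ holomorphic.

The errors are measured in every $C^k$ norm, locally uniformly in $x$.

By (A2), at $\delta=0$ the kernel of $\mathcal D_{\kappa_0(x)}$ is spanned by a vector $e(x)=(e(x),0)$ with $d\kappa_0(\dot x)\equiv\dot x\,e(x)$ modulo $\rho\mathfrak g$. Put $h=\|e\|^2$ and $\alpha=1/(4p)$.

**Definition 2.2.** Let $\Delta\subset\Omega$ be an $N$-gon for $w$. A solution is *$\eta$-near $\Delta$* if, in some gauge, there is a map $x:\mathbb C\to\Omega$ with
$$\sup\operatorname{dist}(x,\Delta)+\|\nabla x\|_{C^{0,\alpha}}+\|(P-\kappa_\delta(x),a)\|_{C^{1,\alpha}(\mathbb C\times Y)}\le\eta .$$
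*Near* means $\eta$-near for a fixed small $\eta$ which does not depend on $\delta$.

**Theorem 2.3.** *Under Assumption 2.1, let $\Delta$ be an $N$-gon for $w$. There is $\eta_0>0$ such that, for every $\eta\in(0,\eta_0]$ and all sufficiently small $\delta>0$, the solutions of (2.1) that are $\eta$-near $\Delta$ form a polygonal family with $N$ vertices.*

## 3. The Toy Model: One Complex Field

We first study
$$\bar\partial x=V(x):=\overline{w'(x)}/h(x).\tag{3.1}$$
Put $u=w(x)$, $b=w'(x)$ and $f=|w'|^2/h$. Then $\bar\partial u=f(x)$, so $u=\partial K$ with $K$ real.

Let $q_i$ be the vertices of $\Delta$, and put $u_i=w(q_i)$ and $\ell_i(z)=2\operatorname{Re}(u_iz)$. The *normal cone* at $u_i$ is the set where $\ell_i=\max_j\ell_j$. Let $\mathbf n_i$ be its unit bisector. Rotating $z$ and $w$ by opposite angles preserves (3.1), so when working at $q_i$ we may take $\mathbf n_i=-1$. There is then a coordinate $y=y_1+iy_2$ at $q_i$ with $w=u_i+y^2/2$. In it, $\Delta$ is a sector contained in $\{|y_2|<t_0y_1\}\cup\{0\}$, for a fixed $t_0<1$.

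Fix a thin compact neighborhood $\Omega_0$ of $\Delta$. It contains no other critical point, and $\Omega_0\cap w^{-1}(w(\Delta))$ consists of $\Delta$ and $N$ small opposite sectors at the $q_i$.

All constants in Sections 3 and 4 are independent of the solution. They are also uniform under small perturbations of $w$ that keep the $q_i$ critical, with $\Delta$ replaced by the nearby $N$-gon. We write $\epsilon_0$ for small positive constants.

**Lemma 3.1.** *Every solution $x:\mathbb C\to\Omega_0$ of (3.1) takes values in $\Delta$. If $x$ is not constant, then $b$ has no zeros, $|b|^2\asymp\min_i|u-u_i|$, and $|\nabla^jx|\le C_j|b|$ for $j\ge1$.*

*Proof.* All derivatives of $x$ are bounded, by elliptic regularity. For a unit vector $\mathbf n$, put $K_{\mathbf n}=\partial_{\mathbf n}K=2\operatorname{Re}(\mathbf nu)$. Since $|df|\le C|w'|$,
$$|\partial\bar\partial K_{\mathbf n}|=|\partial_{\mathbf n}f(x)|\le C|\partial_{\mathbf n}u|=C|\partial K_{\mathbf n}|.$$
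So $K_{\mathbf n}$ obeys the strong maximum principle.

Some limit of translates of $x$ attains $\sup K_{\mathbf n}$. In that limit $K_{\mathbf n}$ is constant, so $\partial_{\mathbf n}u=0$. The limit therefore depends on one variable. Since $u$ is bounded and $\bar\partial u=f$, the function $f$ is integrable in that variable, and the limit accumulates at a critical point. Thus $u$ takes values in the convex hull of those $u_i$ for which $q_i\in\overline{x(\mathbb C)}$.

If $u$ takes a value $u_i$, it is constant by the maximum principle. Otherwise, by connectedness, $x$ lies in $\Delta$ or in one opposite sector. The second case would give $u\equiv u_i$.

For $\mathbf n$ in the interior of the normal cone at $u_i$, the function $\ell_i(\mathbf n)-K_{\mathbf n}$ is positive and comparable to $|u-u_i|$. Apply the Harnack and interior gradient estimates to two independent such $\mathbf n$. This gives $|\nabla u|\le C|u-u_i|$ for every $i$, hence $|\nabla x|\le C|b|$. Elliptic estimates for $x-q_i$ bound the higher derivatives. ∎

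**Lemma 3.2.** *There are $r,\epsilon_0>0$ such that, at any point where $|x-q_i|\le r$,*
$$\partial_{\mathbf n}y_1\le-\epsilon_0y_1\quad\text{for all unit vectors with }|\mathbf n-\mathbf n_i|\le\epsilon_0 .$$

*Proof.* Take nonconstant solutions with $y(0)\to0$. By Lemma 3.1, a subsequence of $y/|y(0)|$ converges to a nonzero entire solution of $2\bar\partial y=M\bar y$, for some $M>0$, with $|y_2|\le t_0y_1$. Then $4\partial\bar\partial y=M^2y$ and $\partial_ty_1-\partial_sy_2=My_1$.

A nonnegative entire solution of $4\partial\bar\partial\varphi=M^2\varphi$ is a superposition of exponentials $e^{M\mathbf n\cdot z}$, so $|\nabla\varphi|\le M\varphi$. Applied to $y_1$ and to $t_0y_1\pm y_2$, this gives $|\nabla y_1|\le My_1$ and $|\nabla y_2|\le Mt_0y_1$. Hence $\partial_ty_1\ge M(1-t_0)y_1$. Since $\mathbf n_i=-1$, the lemma follows by contradiction. ∎

We have $\partial_{\mathbf n_i}(K-\ell_i)\le-\epsilon_0|u-u_i|$. So we can define the *intercepts*
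$$c_i=\lim_{\tau\to\infty}(K-\ell_i)(z+\tau\mathbf n_i)\in[-\infty,\infty).\tag{3.2}$$
If $c_i$ is finite, the ray comes close to $q_i$. By Lemma 3.2, $b$ then decays exponentially along it, and by Lemma 3.1 also along parallel rays. So $c_i$ does not depend on $z$. Integrating along the ray, we find
$$K\ge\ell_i+c_i\ \text{ everywhere},\qquad K-\ell_i-c_i\le C|b|^2\ \text{ where $x$ is close to }q_i.\tag{3.3}$$

For $c\ne(-\infty,\dots,-\infty)$ and a small fixed $\tau>0$, put
$$K_c^-=\max_j(\ell_j+c_j),\qquad K_c^+=\tau^{-1}\log\sum_je^{\tau(\ell_j+c_j)}.$$
Then $0\le K_c^+-K_c^-\le Ce^{-\epsilon_0\operatorname{dist}(z,\Gamma_c)}$, where $\Gamma_c$ is the corner locus of $K_c^-$.

**Proposition 3.3.** *For each such $c$ there is exactly one solution $(x_c,K_c)$ in $\Omega_0$ with intercepts $c$, and every solution in $\Omega_0$ arises in this way. It satisfies $K_c^-\le K_c\le K_c^+$ and depends continuously on $(c,w)$ in $C^\infty_{loc}$. Where $K_c^-=\ell_i+c_i$, we have $|x_c-q_i|\le Ce^{-\epsilon_0\operatorname{dist}(z,\Gamma_c)}$.*

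*Proof.* The function $f\circ(w|_\Delta)^{-1}$ is Lipschitz on $w(\Delta)$ and comparable to the distance to the vertices. Extend it to a bounded Lipschitz function $F$ on $\mathbb C$, and consider
$$\partial\bar\partial K=F(\partial K).\tag{3.4}$$

*Step 1: comparison.* Let $K_1,K_2$ be Lipschitz solutions with $K_2\ge K_c^-$. Suppose that for every $\epsilon>0$ there is $R$ such that every disc of radius $R$ contains a point where $K_1\le K_c^-+\epsilon$. We claim that $K_1\le K_2$.

The supremum of $K_1-K_2$ is finite, and it is attained by a limit of translates. By the strong maximum principle the limiting difference is constant. The hypothesis bounds this constant by every $\epsilon>0$.

*Step 2: existence.* Each $\ell_j+c_j$ solves (3.4). Let $\pi_j$ be the weights proportional to $e^{\tau(\ell_j+c_j)}$ with sum one, so that $\partial K_c^+=\sum\pi_ju_j$. Since $u_i$ is an extreme point, for every $i$ we have
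$$\partial\bar\partial K_c^+=\tau\sum_j\pi_j|u_j-\partial K_c^+|^2\le C\tau(1-\pi_i)\le C'\tau|\partial K_c^+-u_i|.$$
Thus $K_c^+$ is a supersolution for small $\tau$. Solve (3.4) on large discs with boundary values $K_c^+$ and pass to a limit. This gives a Lipschitz solution with $K_c^-\le K\le K_c^+$.

The set $\Gamma_c$ lies in a union of at most $N^2$ lines. So Step 1 applies to $K_1=K(\cdot+z_0)-\max_j\ell_j(z_0)$ and $K_2=K$, for any $z_0$. It shows that $\partial K\in w(\Delta)$. By the maximum principle, $\partial K$ is either constant or omits the vertices. Hence $x=(w|_\Delta)^{-1}(\partial K)$ solves (3.1). The bounds on $K$ show that its intercepts are $c$.

*Step 3: uniqueness.* For any solution, Stokes' theorem gives $\int_{B_R}f\le CR$. So every disc of radius $R$ contains a point where $|b|^2\le C/R$. By (3.3), some intercept is finite, and Step 1 applies to any two solutions with the same intercepts.

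Continuity follows from uniqueness, since the bounds $K_c^\pm$ pass to limits. The last assertion is the interior gradient estimate for $K-\ell_i-c_i$. ∎

## 4. The Linearized Equation

For a positive function $\sigma$ on $\mathbb C$, let $\mathcal C^j_\sigma$ be the Banach space with norm
$$\|\xi\|_{j,\sigma}=\sup_z\sigma(z)^{-1}\|\xi\|_{C^{j,\alpha}(B(z,1))}.$$
We omit the weight when it equals $1$. Fix a nonconstant solution $x_0=x_c$, and put $b=w'(x_0)$ and $\sigma=|b|^{1/2}$. By Lemma 3.1, $\nabla\log\sigma$ is bounded.

Let $D\xi=\bar\partial\xi-dV_{x_0}(\xi)$. Linearizing the identity $\bar\partial w(x)-f(x)=w'(x)(\bar\partial x-V(x))$ gives
$$bD\xi=\bar\partial(b\xi)-df_{x_0}(\xi).\tag{4.1}$$
The last term is real. So the operator
$$Lk:=bD(\partial k/b)=\partial\bar\partial k-df_{x_0}(\partial k/b)$$
takes real functions to real functions. It has no zeroth order term, and its coefficients are bounded with all derivatives.

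**Lemma 4.1.** *For $\varphi,\gamma\in\mathcal C^0_{\sigma^2}$ with $\varphi$ real, there is a unique real $k\in\mathcal C^1_{\sigma^2}$ with $Lk=\varphi+\operatorname{Re}\bar\partial\gamma$. Its norm is at most $C(\|\varphi\|_{0,\sigma^2}+\|\gamma\|_{0,\sigma^2})$.*

*Proof.* First solve $(\partial\bar\partial-A)k_1=\operatorname{Re}\bar\partial\gamma$ by convolution, with $A$ so large that the kernel decays faster than the weight varies. Subtracting $k_1$ reduces the problem to $\gamma=0$.

Choose independent vectors $\mathbf n,\mathbf n'$ inside the normal cone at $u_i$. Put $\Phi=\ell_i(\mathbf n)-\partial_{\mathbf n}K_c$ and define $\Phi'$ likewise. Both are comparable to $|u-u_i|$. By translation invariance, $L\Phi=L\Phi'=0$. Hence $\Theta_i=\Phi^{1/2}+\Phi'^{1/2}$ satisfies
$$L\Theta_i\le-\epsilon_0|u-u_i|^{-3/2}|\nabla u|^2,\qquad|\nabla\Theta_i|\le C\Theta_i .$$
Put $\Theta=\min_i\Theta_i\asymp|b|=\sigma^2$. We have $|\nabla u|\ge|\bar\partial u|\asymp|b|^2$. So at a point where $\Theta=\Theta_i$,
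$$L\Theta_i\le-\epsilon_0\Theta .$$

By the maximum principle, the solutions of $Lk=\varphi$ on discs with zero boundary values satisfy $|k|\le C\|\varphi\|_{0,\sigma^2}\Theta$. Schauder estimates give a limit with the required bound.

For small $\epsilon>0$, the function $\Theta e^{\epsilon\sqrt{1+|z|^2}}$ is still a supersolution. If $Lk=0$ and $|k|\le C\Theta$, then $|k|$ is bounded by every positive multiple of it. This proves uniqueness. ∎

Near a vacuum the equation has a mass gap. Let $D_i$ be the linearization of (3.1) at the constant $q_i$, and put $M_i=2|w''(q_i)|/h(q_i)$. The operator $D_i:\mathcal C^1\to\mathcal C^0$ is invertible. The kernel of its inverse is a combination of the positive Green function $\mathcal K_i$ of $M_i^2-4\partial\bar\partial$ and its first derivatives.

Fix a small $r$ and let $U_i=\{|x_0-q_i|<r\}$. Let $\chi_i$ be a cutoff function of $x_0$, supported in $U_i$ and equal to $1$ where $|x_0-q_i|\le r/2$. By Lemma 3.1,
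$$D_i(\chi_i\xi)-\chi_iD\xi\quad\text{and}\quad D(\chi_i\xi)-\chi_iD_i\xi\quad\text{are }O(|b|)\,\xi\text{ and are supported in }U_i.\tag{4.2}$$

**Lemma 4.2.** *For $\xi\in\mathcal C^0$ and $\epsilon\in[0,1]$,*
$$\|\xi\|_{1,\sigma+\epsilon}\le C\big(\|D\xi\|_{0,\sigma+\epsilon}+\|\xi\|_0\big).$$

*Proof.* On $U_i$, equation (3.1) and Lemma 3.1 give $4\partial\bar\partial y_1=(M_i^2+O(r))y_1$, and $y_1\asymp|b|$. Choose $r'>0$ with $y_1>r'$ near $\partial U_i$. Put $\Phi=\min(y_1,r')^{1/2}$ on $U_i$, and $\Phi=r'^{1/2}$ elsewhere. Then
$$(M_i^2-4\partial\bar\partial)\Phi\ge\tfrac14M_i^2\Phi$$
as distributions, so $\mathcal K_i*\Phi\le C\Phi$. Moreover, $\Phi\asymp\sigma$ on $U_i$, and $|\nabla\mathcal K_i|\le C\mathcal K_i$ outside the unit disc.

Applying $D_i^{-1}$ to (4.2) therefore bounds $|\chi_i\xi|$ by $\sigma+\epsilon$ times the right side of the lemma. Where no $\chi_i$ equals $1$, the weight $\sigma$ is bounded below. Schauder estimates finish the proof. ∎

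We now solve the overdetermined system
$$D\xi=\phi,\qquad b\xi+\gamma=\partial k\quad(k\text{ real}).\tag{4.3}$$
By (4.1), its compatibility condition is the vanishing of
$$\theta(\phi,\gamma)=\operatorname{Im}(b\phi+\bar\partial\gamma).$$
Let $\mathcal Y$ be the Banach space of pairs $(\phi,\gamma)\in\mathcal C^0_\sigma\times\mathcal C^0_{\sigma^2}$ with $\theta\in\mathcal C^0_{\sigma^2}$, with the sum of the three norms.

**Proposition 4.3.** *There is a linear map $\mathcal P:\mathcal Y\to\mathcal C^1_\sigma$, bounded uniformly in $c$, such that $\xi=\mathcal P(\phi,\gamma)$ satisfies*
$$\|D\xi-\phi\|_{0,\sigma}\le C\|\theta\|_{0,\sigma^2}.$$
*If $\theta=0$, then (4.3) holds for some $k\in\mathcal C^1_{\sigma^2}$. Conversely, if $(\xi,k)\in\mathcal C^1_\sigma\times\mathcal C^1_{\sigma^2}$ solves (4.3), then $\theta=0$ and $\xi=\mathcal P(\phi,\gamma)$.*

*Proof.* By Lemma 4.1, solve
$$Lk=\operatorname{Re}(b\phi+\bar\partial\gamma)-df_{x_0}(\gamma/b),\tag{4.4}$$
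and put $\xi'=(\partial k-\gamma)/b\in\mathcal C^0$. By (4.1), $D\xi'=\phi-i\theta/b$, where $\theta/b\in\mathcal C^0$. Define
$$\xi=\xi'+\sum_j\chi_jD_j^{-1}(i\theta/b).$$
We have $1-\sum\chi_j=O(|b|)$. So by (4.2), $D\xi-\phi$ is bounded in $\mathcal C^0_{\sigma^2}$ by $C\|\theta\|_{0,\sigma^2}$. Lemma 4.2 then bounds $\xi$ in $\mathcal C^1_\sigma$. If $\theta=0$, then $\xi=\xi'$ solves (4.3).

Conversely, (4.3) and (4.1) imply $\theta=0$ and (4.4), and the solution of (4.4) is unique. ∎

## 5. Eliminating the Heavy Fields

Subtract from $W$ the constant in (A3). Use $mz$ as the new planar coordinate, still called $z$, so that each planar derivative in (2.1) acquires a factor $m$. The norms $\|\cdot\|_j$ refer to the new coordinate. We write $|\cdot|_j$ for $C^{j,\alpha}$ norms, on $\mathbb C$ or $\mathbb C\times Y$, in the original coordinate. For functions on $\mathbb C$,
$$C^{-1}|\varphi|_0\le\|\varphi\|_0\le Cm^{-\alpha}|\varphi|_0,\qquad\text{and}\qquad\delta m^{-\alpha}\le\delta^{1/2}.\tag{5.1}$$
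The same holds with weights.

Fix large constants $B$ and $\Lambda$, with $\Lambda$ exceeding the uniform bound on $|\nabla\log|b||$. Let $\mathcal B$ be the set of maps $x:\mathbb C\to\Omega_0$ with $\|x\|_1\le B$. Put
$$[\varphi]_z=\|\varphi\|_{C^{0,\alpha}(B(z,1))},\qquad[\![\xi]\!]_z=\sup_{z'}e^{-\Lambda|z-z'|}\|\xi\|_{C^{1,\alpha}(B(z',1))}.$$
If a weight $\sigma$ satisfies $|\nabla\log\sigma|\le\Lambda$, then $[\![\xi]\!]_z\le\sigma(z)\|\xi\|_{1,\sigma}$.

**Proposition 5.1.** *For small $\delta$, one can change $\kappa_\delta$ and $w$ by $O(\delta)$ so that $\mathfrak a_i=\kappa_\delta(q_i)$ is a vacuum, $w'(q_i)=0$ and $W(\mathfrak a_i)=mw(q_i)$. To each $x\in\mathcal B$ one can then assign, equivariantly under translations, a configuration $(a,P)$ and functions $\mathcal R(x),\mathcal Q(x),\beta(x)$ on $\mathbb C$, with the following properties.*

1. *$|(P-\kappa_\delta(x),a)|_1\le Cm$. The pair $(a,P)$ is a smooth solution of (2.1) if*
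$$\mathcal E(x):=\bar\partial x-V(x)-\mathcal R(x)=0.$$
2. *For every $x\in\mathcal B$, the function $\mathcal W(x):=m^{-1}W(P)$ equals $w(x)+\mathcal Q(x)$, and*
$$\operatorname{Im}\bar\partial\mathcal W(x)=\operatorname{Im}\big((w'(x)+\beta(x))\,\mathcal E(x)\big).\tag{5.2}$$
3. *$\mathcal R,\mathcal Q,\beta$ vanish at the constant maps $q_i$. For every $i$ and $z$,*
$$[\mathcal R(x)-\mathcal R(x')]_z+[\beta(x)-\beta(x')]_z\le C\delta^{1/2}[\![x-x']\!]_z,$$
$$[\mathcal Q(x)-\mathcal Q(x')]_z\le C\delta^{1/2}\big([\![x-q_i]\!]_z+[\![x'-q_i]\!]_z\big)[\![x-x']\!]_z .$$
4. *For $\eta$ small and independent of $\delta$, every solution $\eta$-near $\Delta$ is gauge equivalent to one obtained from a solution of $\mathcal E(x)=0$.*

*Proof.* Write $\kappa=\kappa_\delta(x)$, $P=\kappa+v$ and $\Xi=(v,\psi)$. Impose the gauge condition
$$m(\partial_ta_t+\partial_sa_s)+\operatorname{Re}\rho_\kappa^*v=0.\tag{5.3}$$
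Combine it with the curvature equation into one complex equation. Then (2.1) and (5.3) become $\mathfrak F=0$, where
$$\mathfrak F(x,\Xi)=(m\bar\partial-\mathcal D_\kappa)\Xi+\big(m\bar\partial\kappa-G(\kappa),\ \tfrac i2\mu(\kappa)\big)+Q(\Xi,\Xi)$$
and $Q$ is pointwise bilinear. The first component of $\mathfrak F$ is $m\bar\partial P+\frac12\rho_P\bar\psi-G(P)$.

*Step 1: the heavy equation.* Put $\tau=\langle\Xi,e\rangle/\|e\|^2$ and $\Pi\Xi=\tau e$. Consider
$$(1-\Pi)\mathfrak F(x,\Xi)+(m\bar\partial\tau-\bar\tau)e=0.\tag{5.4}$$
The two terms are orthogonal, and $m\bar\partial\tau=\bar\tau$ has no nonzero bounded solution. So (5.4) is equivalent to $\Pi\Xi=0$ and $(1-\Pi)\mathfrak F=0$.

Let $\mathcal D'\Xi=\mathcal D_\kappa\Xi+\bar\tau e$ and $T=m\bar\partial-\mathcal D'$. Since $\mathcal D_\kappa e=O(\delta)$, equation (5.4) has the form
$$T\Xi=-(1-\Pi)\mathfrak F(x,0)+O\big(\delta+m|\nabla x|+|\Xi|\big)\Xi.\tag{5.5}$$

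By (A2), $\mathcal D'$ is invertible on $Y$. The form $\langle\Xi',\mathcal D'\Xi\rangle$ is symmetric and complex bilinear, and its derivative in $x$ is bounded on $L^2$. Integration by parts over the plane gives, for compactly supported $\Xi$,
$$\|T\Xi\|_{L^2}^2\ge\|m\bar\partial\Xi\|_{L^2}^2+\|\mathcal D'\Xi\|_{L^2}^2-Cm\sup|\nabla x|\,\|\Xi\|_{L^2}^2 .$$
The adjoint satisfies the same estimate. So $T$ is uniformly invertible on $L^2$ when $m\nabla x$ is small.

This persists after conjugation by weights of small exponential rate in the original coordinate. Interior Schauder estimates then make $T$ uniformly invertible from $|\cdot|_1$ to $|\cdot|_0$. This holds also with the weights $e^{\Lambda|z-z_0|}$, whose original rate is $m\Lambda$.

For $x\in\mathcal B$, (A1) gives $|\mathfrak F(x,0)|_0\le Cm$. By the contraction principle, (5.5) has a unique solution in a small ball of fixed radius, and $|\Xi|_1\le Cm$. Subtracting the equations for $x$ and $x'$ and using the weighted estimate gives
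$$|\Xi(x)-\Xi(x')|_1\le Cm[\![x-x']\!]_z\quad\text{on }B(z,1)\times Y.\tag{5.6}$$

*Step 2: the light equation.* Define $\mathcal E$ by $\mathfrak F(x,\Xi(x))=m\,\mathcal E\,e$, and take the inner product with $e$. At $\delta=0$ we have $\rho^*e=0$, so (A2) gives
$$\langle\bar\partial\kappa,e\rangle=h\bar\partial x+O(\delta)\nabla x.$$
By (A1), (A3) and gauge invariance, $dW_\kappa(e)=mw'(x)+O(m\delta)$. The other terms are
$$\langle m\bar\partial\Xi,e\rangle=-m\langle\Xi,\partial e\rangle,\qquad\langle\mathcal D_\kappa\Xi,e\rangle=O(\delta)\Xi,\qquad\langle Q(\Xi,\Xi),e\rangle .$$
Hence $\mathcal E=\bar\partial x-V(x)-\mathcal R$, where $\mathcal R$ is $\delta$ times an expression smooth in $x$ and polynomial in $\nabla x$ and $\Xi/m$, with bounded coefficients. The function $\beta:=m^{-1}dW_P(e)-w'(x)$ has the same form, since $dG_\kappa(e)=O(\delta)$. Their Lipschitz bounds follow from (5.6) and (5.1).

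Applying $dW_P$ to the first component of $\mathfrak F$ gives
$$m\bar\partial W(P)=\|G(P)\|^2+m\,\mathcal E\,dW_P(e),$$
which proves (5.2).

If $\mathcal E=0$, then $(a,P)$ solves the elliptic system (2.1), (5.3). The condition $\Pi\Xi=0$ determines $x(z)$ locally as a smooth function of $P(z)$. Bootstrapping therefore gives smoothness, with uniform bounds.

*Step 3: the vacua.* On constant maps, $\mathcal R$ and its Lipschitz constant are $O(\delta)$. So $\mathcal E$ vanishes at a constant $q_i+O(\delta)$. The resulting solution is independent of $z$ and satisfies $\frac12\rho_P\bar\psi=G(P)$. The two sides are orthogonal, so $G(P)=0$ and $\psi=0$. Thus $P$ is a vacuum $\mathfrak a_i$.

Compose $\kappa_\delta$ with a diffeomorphism $\mathrm{id}+O(\delta)$, and add a correction of size $O(m)$ near each $q_i$, so that $\kappa_\delta(q_i)=\mathfrak a_i$. This preserves Assumption 2.1. Add a polynomial of size $O(\delta)$ to $w$ so that $mw(q_i)=W(\mathfrak a_i)$ and $w'(q_i)=0$. Repeat Steps 1 and 2 with these data. Now $\Xi$, $\mathcal R$ and $\beta$ vanish at $x\equiv q_i$.

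Write
$$\mathcal Q=\big(m^{-1}W(\kappa)-w(x)\big)+m^{-1}\big(W(\kappa+v)-W(\kappa)\big).$$
The first term is a smooth function of $x$ of size $O(\delta)$, vanishing to second order at each $q_i$. The second is $m$ times a polynomial expression in $v/m$, $\nabla_Yv/m$ and $G(\kappa)/m$, all of whose terms have degree at least two. These three quantities vanish at $x\equiv q_i$. So (5.6) and (5.1) give the estimate for $\mathcal Q$.

*Step 4: the converse.* Take a solution $\eta$-near $\Delta$. We seek a gauge transformation $\exp\zeta$, with $\zeta\in C^{2,\alpha}$, and a $C^{1,\alpha}$ change of $x$ which achieve (5.3) and $\Pi\Xi=0$.

Up to $O(\eta+\delta)$, the linearized problem is triangular. Its diagonal entries are $-4m^2\partial\bar\partial+\operatorname{Re}\rho_\kappa^*\rho_\kappa$ and multiplication by $-h$. The first is elliptic and uniformly positive, so it is invertible as in Step 1. The implicit function theorem gives $\mathfrak F(x,\Xi)=0$ and $\Pi\Xi=0$, with $x$ in $\Omega_0$ and with $n:=|m\nabla x|_0$ and $|\Xi|_1$ at most $C\eta$.

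It remains to show that $x\in\mathcal B$. Equation (5.5) gives $|\Xi|_1\le C(m+n)$. The computation of Step 2 then gives
$$|m\bar\partial x-mV(x)|_0\le C(\delta+n)(m+n).\tag{5.7}$$
Since $x$ is bounded, the Schauder estimate on discs of original radius $R\ge1$ reads
$$n\le C\big(R^\alpha|m\bar\partial x|_0+R^{-1}\big).$$
If $n\neq0$, take $R=2C/n$ to get $n^{1+\alpha}\le C'(m+\delta n+n^2)$. Since $n$ is small and $\delta^{1/\alpha}=m^4$, this gives $n\le Cm^{1-\alpha}$.

Now (5.7) and (5.1) imply
$$\|\bar\partial x-V(x)\|_0\le C(\delta m^{-2\alpha}+m^{1-3\alpha}),$$
which tends to zero with $\delta$. The Schauder estimate in the new coordinate bounds $\|x\|_1$ by a constant depending only on $\Omega_0,w,h$. We choose $B$ larger than this constant. Uniqueness in Step 1 gives $\Xi=\Xi(x)$. ∎

## 6. Proof of Theorem 2.3

We use the modified $w$ of Proposition 5.1, which tends to the original one as $\delta\to0$. If $\mathcal E(x)=0$, then (5.2) gives $\mathcal W(x)=\partial K$ with $K$ real. This is the function $K$ of Section 2, written in the new coordinate. We show that its intercepts (3.2) parametrize the solutions.

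*Step 1: existence.* If only $c_i$ is finite, take $x\equiv q_i$. Otherwise let $x_0=x_c$, use the notation of Section 4, and put $x=x_0+\xi$. Define
$$\phi(\xi)=V(x)-V(x_0)-dV_{x_0}(\xi)+\mathcal R(x),\qquad\gamma(\xi)=\mathcal W(x)-w(x_0)-b\xi .$$
Then $\mathcal E(x)=D\xi-\phi(\xi)$. By (4.1),
$$\operatorname{Im}\bar\partial\mathcal W(x)=\operatorname{Im}(bD\xi+\bar\partial\gamma)=\operatorname{Im}(b\,\mathcal E)+\theta(\phi,\gamma).$$
Comparison with (5.2) gives the key identity
$$\theta\big(\phi(\xi),\gamma(\xi)\big)=\operatorname{Im}\Big(\big(w'(x)-b+\beta(x)\big)\,\mathcal E(x)\Big).\tag{6.1}$$

Work in the ball $\|\xi\|_{1,\sigma}\le r$, with $r$ small and fixed. If $q_i$ is the vertex nearest to $x_0(z)$, then Lemma 3.1 gives $[\![x-q_i]\!]_z\le C\sigma(z)$. By Proposition 5.1(3), the maps $\phi$ and $\gamma$, with values in $\mathcal C^0_\sigma$ and $\mathcal C^0_{\sigma^2}$, have size $O(\delta^{1/2})$ at $\xi=0$ and Lipschitz constant $O(r+\delta^{1/2})$.

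Each of the two factors in (6.1) has norm $O(\|\xi\|_{1,\sigma}+\delta^{1/2})$ in $\mathcal C^0_\sigma$, and has bounded Lipschitz constant. So $\theta$, with values in $\mathcal C^0_{\sigma^2}$, obeys the same bounds as $\gamma$. Therefore
$$\xi\mapsto\mathcal P(\phi(\xi),\gamma(\xi))$$
is a contraction of the ball, uniformly in $c$. Its fixed point has norm $O(\delta^{1/2})$.

At the fixed point, Proposition 4.3 and (6.1) give
$$\|\mathcal E\|_{0,\sigma}\le C\|\theta\|_{0,\sigma^2}\le C'\delta^{1/2}\|\mathcal E\|_{0,\sigma}.$$
Hence $\mathcal E=0$ and $\theta=0$. We obtain a solution with
$$K=K_c+k,\qquad|k|\le C|b|,\qquad\|x-x_c\|_{1,\sigma}\le C\delta^{1/2}.\tag{6.2}$$
Its intercepts are $c$. For small $\delta$ it is $\eta$-near $\Delta$. Call it $\gamma_c$.

*Step 2: the intercepts of an arbitrary solution.* Let $x\in\mathcal B$ solve $\mathcal E(x)=0$. As $\delta\to0$, any sequence of such solutions has a subsequence converging in $C^1_{loc}$ to a solution of (3.1). By Lemma 3.1 the limit lies in $\Delta$. In particular $\operatorname{dist}(x,\Delta)\to0$ uniformly.

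Fix a small $\epsilon>0$ and let $O_i=\{|y|\le2\epsilon,\ y_1\le\epsilon\}$, a neighborhood of $q_i$. Let $C_i$ be the cone spanned by the directions in Lemma 3.2. For $\delta$ small in terms of $\epsilon$, two statements hold.

- If $x(z)\notin O_i$, then $\partial_{\mathbf n_i}(K-\ell_i)\le-\epsilon_0\epsilon^2$ at $z$.
- If $x(z)\in O_i$, then $x\in O_i$ on the whole cone $z+C_i$.

The first holds because $x$ is close to $\Delta$ and $\mathcal Q$ is small. For the second, closeness to $\Delta$ means that $x$ can leave $O_i$ only through $\{y_1=\epsilon\}$. There $\partial_{\mathbf n}y_1<0$ for $\mathbf n\in C_i$, by Lemma 3.2 and $C^1$ convergence.

On such a cone, $\xi=x-q_i$ decays exponentially. To see this, let $d$ be the distance to the complement of the cone, and use the weight $\tilde\sigma=e^{-\epsilon_0d}+\epsilon'$. Let $\chi$ be a cutoff equal to $0$ for $d\le2$ and to $1$ for $d\ge3$. Then
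$$D_i(\chi\xi)=\chi\big(O(|\xi|^2)+\mathcal R(x)\big)+(\bar\partial\chi)\xi .$$
For $\epsilon_0<M_i$, the operator $D_i^{-1}$ is bounded with this weight. So
$$\|\xi\|_{1,\tilde\sigma}\le C(\epsilon+\delta^{1/2})\|\xi\|_{1,\tilde\sigma}+C.$$
Absorb the first term and let $\epsilon'\to0$. It follows that $|\nabla(K-\ell_i)|\le C\min(\epsilon^2,e^{-2\epsilon_0d})$ on the cone.

Every ray in the direction $\mathbf n_i$ eventually runs deep inside this cone. If $x$ never meets $O_i$, then $K-\ell_i\to-\infty$ along every such ray. So the limit (3.2) exists, is independent of $z$, and satisfies
$$c_i\le(K-\ell_i)(z)+C\epsilon\ \text{ for all }z,\qquad|(K-\ell_i)(z)-c_i|\le C\epsilon\ \text{ if }x(z)\in O_i.\tag{6.3}$$

*Step 3: uniform approximation.* Take any sequence of solutions with $\delta\to0$, normalized by $K(0)=0$. Pass to a local limit $(x_\infty,K_\infty)$, with intercepts $c^\infty$. We claim that the intercepts converge to $c^\infty$.

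If $c_i^\infty$ is finite, apply the second inequality in (6.3) at a point far out on a ray in the direction $\mathbf n_i$. If $c_i^\infty=-\infty$, apply the first inequality there. Since $\epsilon$ is arbitrary, this proves the claim.

Thus for small $\delta$ some intercept is finite. By Proposition 3.3, $(x_c,K_c)$ has the same local limit as $(x,K)$. The sequence could be centered at arbitrary points, so
$$\sup_{\mathbb C}\big(|x-x_c|+|K-K_c|\big)\to0\quad\text{as }\delta\to0,$$
uniformly over all solutions. By Schauder estimates, $\xi=x-x_c$ also satisfies $\|\xi\|_1\to0$.

*Step 4: uniqueness.* We have $D\xi=\phi(\xi)$. If $x_c\equiv q_i$, then $\|\xi\|_1\le C\|\phi(\xi)\|_0\le o(1)\|\xi\|_1$, so $\xi=0$. Otherwise, for $\epsilon>0$,
$$\|\phi(\xi)\|_{0,\sigma+\epsilon}\le C(\|\xi\|_1+\delta^{1/2})\|\xi\|_{1,\sigma+\epsilon}+C\delta^{1/2}.$$
Apply Lemma 4.2, absorb the first term and let $\epsilon\to0$. This gives $\|\xi\|_{1,\sigma}=o(1)$.

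The function $k=K-K_c$ is bounded, and $\partial k=b\xi+\gamma(\xi)\in\mathcal C^0_{\sigma^2}$. Suppose that $x_c(z)$ is close to $q_i$. Then $c_i$ is finite, so $k$ tends to zero along $z+\tau\mathbf n_i$. On this ray $|b|\le Ce^{-\epsilon_0\tau}|b(z)|$, by Lemma 3.2. Integration gives $|k(z)|\le C|b(z)|$.

Thus $k\in\mathcal C^1_{\sigma^2}$, and Proposition 4.3 gives $\xi=\mathcal P(\phi(\xi),\gamma(\xi))$. So $\xi$ is the fixed point of Step 1. Together with Proposition 5.1(4), this shows that every solution near $\Delta$ is gauge equivalent to some $\gamma_c$. Different points of $\mathbb T_N$ give inequivalent solutions, since $W\circ P$ determines the intercepts up to a common constant.

*Step 5: the polygonal structure.* If $c^j\to c$, then a subsequence of $\gamma_{c^j}$ converges smoothly on compact sets. The limit is near $\Delta$ and satisfies $|K-K_c|\le C|w'(x_c)|$, so it is $\gamma_c$. Hence $c\mapsto\gamma_c$ is a continuous bijection from a compact space. The target is Hausdorff because $W\circ P$ separates its points. So the map is a homeomorphism.

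Property (P1) follows from (3.2). Property (P2) follows from Proposition 3.3, (6.2) and (5.6).

If exactly two entries of $c$ are finite, then $c$ is fixed by the translations along $\Gamma_c$. By equivariance of the construction, so is $(a,P)$. Rotate the plane so that these are the $t$-translations. In the original coordinate, (2.1) and $\rho_P^*G=0$ give
$$\nabla_s^2a_t=\operatorname{Re}\rho_P^*\rho_Pa_t .$$
So $\|a_t\|^2$ is bounded and convex, and hence constant. Then $\rho_Pa_t=0$, so $a_t=0$. In the gauge $a_s=0$, the solution is a gradient line in $\mu^{-1}(0)$ joining two vacua. This proves (P3). ∎

# Part 3. The Seiberg–Witten and Spin(7)-Instanton Equations

## 7. The Seiberg–Witten Equations on $\mathbb C\times\Sigma$

### 7.1. Review

We recall the model of [W1, §7]. A point of $M$ is a triple $(B,\Psi_+,\Psi_-)$. Here $B$ is a spin$^c$ connection on $\Sigma$, $\Psi_+$ is a section of a line bundle $\mathcal L$ of degree $d$, and $\Psi_-^*$ is a section of $K_\Sigma\otimes\mathcal L^{-1}$. The superpotential and moment map are
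$$W=\tfrac i2\Big(\int_\Sigma\langle D_B^+\Psi_+,\Psi_-\rangle-\langle B-B_0,\lambda\rangle\Big),\qquad\mu=-\tfrac12*F_{B^t}+\tfrac i2\big(|\Psi_+|^2-|\Psi_-|^2\big)+*\nu .$$
For this model, (2.1) is the Seiberg–Witten equation perturbed by $\nu+ds\wedge\lambda$, and the extended Hessian is elliptic. The equation $G=0$ says that $\Psi_+$ and $\Psi_-^*$ are holomorphic and that $\Psi_+\otimes\Psi_-^*=-\sqrt2\lambda^{1,0}$.

**Lemma 7.1.** *Suppose that $\Psi_+\neq0$ is holomorphic, with divisor $D$.*

1. *As $D$ varies, $W=C_0\int^D\lambda^{1,0}+\mathrm{const}$, where $C_0\ne0$ is a universal constant.*
2. *At a vacuum, $\rho$ is injective, and $\dim_{\mathbb C}H^1_P$ is the degree of the divisor $D_0$ of common zeros of $\Psi_+$ and $\Psi_-^*$.*

*Proof.* The first term of $W$ vanishes. The second is a multiple of $\int(B-B_0)^{0,1}\wedge\lambda^{1,0}$, so (1) is Abel's theorem.

An element of $\ker\rho$ is a holomorphic function which annihilates $\Psi_+$, so it is zero. By the Dolbeault resolution, $H^1_P$ is the first hypercohomology of
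$$\mathcal O\xrightarrow{(\Psi_+,-\Psi_-^*)}\mathcal L\oplus K_\Sigma\mathcal L^{-1}\xrightarrow{(\Psi_-^*,\Psi_+)}K_\Sigma .$$
The cohomology sheaves in degrees zero and one are $0$ and $\mathcal O_{D_0}(D_0)$. This proves (2). ∎

### 7.2. Proof of Theorem 1.2(1)

At $\delta=0$, set $\Psi_-=0$. The remaining equations are the vortex equations, and integrating $\mu=0$ gives
$$\tfrac12\|\Psi_+\|^2=i\int_\Sigma\nu-2\pi(2-g)>0 .$$
By [Bra], each point of $\Sigma$ is the zero of a unique vortex up to gauge. The vortices vary smoothly with this point. Choose a smooth family of representatives $\kappa_0$ over the universal cover $\Omega$ of $\Sigma$, and put $\kappa_\delta=\kappa_0$ and $m=\delta$.

Then (A1) holds. By Lemma 7.1(2), $H^1$ is one-dimensional. The velocity of the zero of $\Psi_+$ is a complex-linear function on $H^1$ which inverts $d\kappa_0$. This proves (A2). Lemma 7.1(1) gives (A3) with $w=C_0\int\lambda^{1,0}$. Theorem 2.3 applies. ∎

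### 7.3. Proof of Theorem 1.2(2)

Choose a coordinate $\zeta$ at $o$ such that, for some $C_1\neq0$,
$$\lambda_0^{1,0}=C_1\big(\zeta^N+O(\zeta^{N+1})\big)d\zeta,\qquad\lambda_1^{1,0}=C_1\big(1+O(\zeta)\big)d\zeta .$$
Write $\lambda_\delta^{1,0}=l_\delta(\zeta)d\zeta$ near $o$. Choose $d-1$ of the simple zeros of $\lambda_0^{1,0}$, and let $D'_\delta$ be the nearby zeros of $\lambda_\delta^{1,0}$. Let $\chi$ be a cutoff function supported near $o$ and equal to $1$ around it.

For small $\zeta_0$, choose a smooth family $(B,\Psi_+)$ with $\Psi_+$ holomorphic and with divisor $(\zeta_0)+D'_\delta$. Define $\Psi_-$ by
$$\Psi_+\otimes\Psi_-^*=-\sqrt2\big(\lambda_\delta^{1,0}-\chi\,l_\delta(\zeta_0)\,d\zeta\big).$$
Since neither $\Psi_+$ nor $\Psi_-$ vanishes identically, there is a unique positive complex gauge transformation which achieves $\mu=0$ [W1, §7.3]. Its linearized equation is invertible, so it varies smoothly. We obtain configurations $\hat\kappa(\delta^N,\zeta_0)$, smooth in both arguments, and $\kappa_*=\hat\kappa(0,0)$ is a vacuum for $\lambda_0$.

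Put $\zeta_0=\delta x$, with $x$ in the disc $\Omega$ of radius $2$. Since $l_\delta(\delta x)=C_1\delta^N(x^N-1+O(\delta))$, we have $G(\hat\kappa)=O(\delta^N)$. By Lemma 7.1(1),
$$W(\hat\kappa)=\mathrm{const}+\delta^{N+1}w(x)+O(\delta^{N+2}),\qquad w=C_0C_1\Big(\frac{x^{N+1}}{N+1}-x\Big).$$

Now rescale. Write $P=\kappa_*+\delta\tilde P$ and $a=\delta\tilde a$, write gauge transformations as $\exp(\delta\,\cdot\,)$, and replace $W,G,\mu$ by
$$\delta^{-2}\big(W-W(\kappa_*)\big),\qquad\delta^{-1}G,\qquad\delta^{-1}\mu .$$
This leaves the equations unchanged for $\delta>0$. The rescaled model extends smoothly to $\delta=0$, where it is the linearization at $\kappa_*$. Nearness in Theorem 1.2(2) is measured in this model.

The maps $\kappa_\delta(x)=\delta^{-1}(\hat\kappa(\delta^N,\delta x)-\kappa_*)$ satisfy (A1) and (A3) with $m=\delta^{N-1}$. At $\kappa_*$ the divisor of common zeros is $(o)$, so $H^1$ is one-dimensional. The velocity of the zero of $\Psi_+$ at $o$ proves (A2), as in Section 7.2.

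The critical points of $w$ are the $N$-th roots of unity, and their values are the vertices of a regular $N$-gon. The branch of $w^{-1}$ through $0$ extends over this polygon. Following the radial segments, it takes the vertices to the roots of unity. Its image is therefore an $N$-gon for $w$. We may enlarge the disc $\Omega$ to contain it, and Theorem 2.3 applies. ∎

## 8. Spin(7)-Instantons on $\mathbb C\times X$

### 8.1. Review

Let $X$ be a Calabi–Yau threefold with Kähler form $\omega_X$ and holomorphic volume form $\Omega_X$. Let $M$ be the space of connections on an $SO(3)$-bundle over $X$. Take $\mu$ proportional to the contraction of the curvature with $\omega_X$, and take $W$ proportional to $\int_X\Omega_X\wedge\mathrm{CS}$. With the standard normalizations, (2.1) is the Spin(7)-instanton equation on $\mathbb C\times X$ [DT]; see also [W1, §1.4].

The extended Hessian is a twisted Dirac operator. Vacua are Hermitian Yang–Mills connections. For the connection on a stable rank two bundle $S$, the map $\rho$ is injective and $H^1_P=H^1(X,\operatorname{End}_0S)$. Solitons are $G_2$-instantons on $\mathbb R\times X$.

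We use the following facts about $Z=\{\mathsf q=\mathsf q'=0\}$ [BO, §2]. The curve $C$ parametrizes the quadrics in the pencil together with a ruling by planes. There is a rank two bundle $\mathcal S$ on $C\times Z$ whose restrictions $S_x$ are the corresponding spinor bundles, with $\det S_x=\mathcal O(-1)$ and $H^0(S_x)=0$. The functor $D^b(C)\to D^b(Z)$ with kernel $\mathcal S$ is fully faithful. Consequently,
$$\operatorname{Ext}^1(S_x,S_x)=T_xC,\qquad\operatorname{Ext}^2(S_x,S_x)=0.\tag{8.1}$$
Full faithfulness also makes the induced map on cohomology injective. Since $b_1(C)=b_3(Z)=4$, the Künneth component of $\mathrm{ch}_2(\mathcal S)$ gives an isomorphism $H_1(C;\mathbb C)\cong H^3(Z;\mathbb C)$.

### 8.2. A Curve of Stable Bundles

The threefolds $X_\delta$ belong to the smooth family
$$X_\delta=\{\mathsf y^2=\mathsf f,\ \mathsf q=\delta\mathsf y,\ \mathsf q'=0\}\subset\mathbb P(1^6,2),\qquad|\delta|\ll1 .$$
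Its central fiber is a double cover $\pi:X_0\to Z$, with $\pi_*\mathcal O=\mathcal O\oplus K_Z$. Trivialize the family smoothly. Use the Ricci-flat metrics in the hyperplane class and the residue volume forms $\Omega_{X_\delta}$, suitably normalized. These depend smoothly on $\delta$.

The Picard group of $X_0$ is generated by $\mathcal O(1)$, and $H^0(\pi^*S_x)=0$. So $\pi^*S_x$ is stable. By Serre duality and (8.1),
$$H^1(X_0,\operatorname{End}\pi^*S_x)=\operatorname{Ext}^1(S_x,S_x)\oplus\operatorname{Ext}^2(S_x,S_x)^*=T_xC .$$
By [UY], these bundles carry Hermitian Yang–Mills connections. They form a smooth family $\kappa_0$ over the universal cover $\Omega$ of $C$. Put $\kappa_\delta=\kappa_0$ and $m=\delta$. Then (A1) and (A2) hold.

Let $\dot\Omega$ be the derivative of $\Omega_{X_\delta}$ at $\delta=0$. Since $W\circ\kappa_0$ is constant at $\delta=0$, we have $W(\kappa_0(x))=\mathrm{const}+\delta w(x)+O(\delta^2)$, where
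$$dw(\dot x)=C_2\int_X\dot\Omega\wedge\operatorname{tr}\big(F_{\kappa_0(x)}\wedge d\kappa_0(\dot x)\big),\qquad C_2\ne0.\tag{8.2}$$
The form $\dot\Omega$ is closed and of type $(3,0)+(2,1)$, while the curvature has type $(1,1)$. So (8.2) depends only on the $(0,1)$-part of $\dot x\,e(x)$, and is complex-linear in $\dot x$. Thus $dw$ descends to a holomorphic 1-form $\vartheta$ on $C$, and (A3) holds.

**Lemma 8.1.** *The form $\vartheta$ has two simple zeros, at the two rulings of $\{\mathsf q'=0\}$.*

*Proof.* We first show that $\vartheta\neq0$. The Kodaira–Spencer class of the family is represented by a section of the normal bundle whose component along $\mathsf q$ is $\pm\mathsf y$. By the Euler sequence and $H^1(\mathcal O_{X_0})=0$, an ambient vector field along $X_0$ changes $\mathsf q$ by a quadric in the coordinates of $\mathbb P^5$. Such a quadric is invariant under the involution $\iota:\mathsf y\mapsto-\mathsf y$, whereas $\mathsf y$ is not. So the Kodaira–Spencer class is nonzero, and hence $[\dot\Omega]\ne0$.

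We have $\iota^*\Omega_{X_{-\delta}}=-\Omega_{X_\delta}$. Therefore $[\dot\Omega]$ lies in the invariant part $\pi^*H^3(Z)$ of $H^3(X_0)$, on which the intersection form is nondegenerate. By (8.2) and Chern–Weil theory, the period of $\vartheta$ along a loop $\varsigma\subset C$ is a fixed nonzero multiple of
$$\int_{\varsigma\times X_0}\dot\Omega\wedge\mathrm{ch}_2(\pi^*\mathcal S).$$
By the isomorphism $H_1(C)\cong H^3(Z)$, some period is nonzero.

Every $X_\delta$ maps to the quadric $\{\mathsf q'=0\}$. So the two spinor bundles of that quadric deform with $\delta$. For each of them there is a smooth path of critical points $P_\delta$ of $W$ with $P_0=\kappa_0(x)$. Differentiate $dW_{P_\delta}(e)=0$ at $\delta=0$. The Hessian term vanishes because $dG(e)=0$, and what remains is $w'(x)=0$. These are two distinct zeros of $\vartheta$, and $\deg K_C=2$. ∎

### 8.3. Proof of Theorem 1.3

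We have verified Assumption 2.1 with $dw=\vartheta$, so Theorem 2.3 gives the polygonal family. The two spinor bundles remain stable for small $\delta$, and their Hermitian Yang–Mills connections vary continuously. By Lemma 8.1, they give a constant solution near each vertex of $\Delta$. By the classification, these constant solutions are the vacua $\mathfrak a_i$. ∎

## References

- **[BEL]** G. Bera, S. H. Esfahani, Y. Li, *Uniqueness in the local Donaldson–Scaduto conjecture*, arXiv:2412.19219.
- **[BO]** A. Bondal, D. Orlov, *Semiorthogonal decompositions for algebraic varieties*, arXiv:alg-geom/9506012.
- **[Bra]** S. Bradlow, *Vortices in holomorphic line bundles over closed Kähler manifolds*, Comm. Math. Phys. 135 (1990).
- **[CHT]** S. Carroll, S. Hellerman, M. Trodden, *Domain wall junctions are 1/4-BPS states*, arXiv:hep-th/9905217.
- **[DS]** S. Dostoglou, D. Salamon, *Self-dual instantons and holomorphic curves*, Ann. of Math. 139 (1994).
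- **[DT]** S. Donaldson, R. Thomas, *Gauge theory in higher dimensions*, in The Geometric Universe, Oxford Univ. Press, 1998.
- **[EL]** S. H. Esfahani, Y. Li, *On the Donaldson–Scaduto conjecture*, arXiv:2401.15432.
- **[FNOSY]** T. Fujimori, M. Nitta, K. Ohta, N. Sakai, M. Yamazaki, *Intersecting solitons, amoeba and tropical geometry*, arXiv:0805.1194.
- **[GMW]** D. Gaiotto, G. Moore, E. Witten, *Algebra of the infrared: string field theoretic structures in massive N=(2,2) field theory in two dimensions*, arXiv:1506.04087.
- **[GT]** G. Gibbons, P. Townsend, *A Bogomol'nyi equation for intersecting domain walls*, arXiv:hep-th/9905196.
- **[Hay]** A. Haydys, *Fukaya–Seidel category and gauge theory*, J. Symplectic Geom. 13 (2015).
- **[KKLM]** S. Kachru, S. Katz, A. Lawrence, J. McGreevy, *Open string instantons and superpotentials*, arXiv:hep-th/9912151.
- **[KKS]** M. Kapranov, M. Kontsevich, Y. Soibelman, *Algebra of the infrared and secondary polytopes*, arXiv:1408.2673.
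- **[KM1]** A. Khan, G. Moore, *Categorical wall-crossing in Landau–Ginzburg models*, arXiv:2010.11837.
- **[KM2]** A. Khan, G. Moore, *On the algebra of the infrared with twisted masses*, arXiv:2408.08372.
- **[MS]** H. Masur, J. Smillie, *Hausdorff dimension of sets of nonergodic measured foliations*, Ann. of Math. 134 (1991).
- **[OINS]** H. Oda, K. Ito, M. Naganuma, N. Sakai, *An exact solution of BPS domain wall junction*, arXiv:hep-th/9910095.
- **[UY]** K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).
- **[W1]** D. Wang, *Monopoles and Landau–Ginzburg models I*, arXiv preprint, 2020.
- **[W2]** D. Wang, *The complex gradient flow equation and Seidel's spectral sequence*, arXiv:2209.02810.
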